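\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\CVf}{\operatorname{Conv}(\Rn,\R)}
\newcommand{\CVr}{\operatorname{Conv}^{1,1}(\Rn)}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\Koin}{{\mathcal K}^n_{(o)}}
\newcommand{\Poin}{{\mathcal P}^n_{(o)}}
\newcommand{\SLn}{\operatorname{SL}(n)}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\argmin}{\operatorname{argmin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\oW}{\operatorname{W}}
\newcommand{\tY}{\widetilde{\operatorname{Y}}}
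\newcommand{\Vi}{V_n^\infty}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Volume, Polar Volume and Affine Surface Areas for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-negative, upper semicontinuous, $\SLn$ and translation invariant valuations on finite, coercive, convex functions are classified, provided that they are equicontinuous with respect to the addition of constants. The functional Euler characteristic, volume and polar volume are joined by the volume of the set of minimizers, a volume at infinity, and affine surface areas that depend on two second order invariants. Without the proviso, the same description holds after averaging over the additive constant.
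\bigskip

{\noindent 2020 AMS subject classification: 52B45 (26B25, 49J45, 52A41).}
\end{abstract}

\section{Introduction and Statement of the Main Result}

A real-valued functional $\oZ$ on a family of sets or functions is a \emph{valuation} if
$$\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)$$
as soon as all four arguments belong to the family. The symbols $\vee,\wedge$ stand for union and intersection of sets, and for the pointwise maximum and minimum of functions.

In the affine geometry of convex bodies, upper semicontinuity is the natural regularity assumption, since affine surface area is not continuous. Ludwig and Reitzner \cite{lr1} characterized affine surface area, together with the Euler characteristic $V_0$ and the volume $V_n$, on the space $\Kn$ of convex bodies in $\Rn$. Let $\Koin$ and $\Poin$ consist of the bodies and the polytopes having the origin as an interior point. Write $K^*$ for the polar of a set $K$, and $V_n^*(K)=V_n(K^*)$. Building on \cite{lr2}, Haberl and Parapatits proved the following.

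\begin{theorem}[\cite{hp}]\label{thm:hp}
For $n\ge2$, every upper semicontinuous and $\SLn$ invariant valuation on $\Koin$ is the sum of a linear combination of $V_0,V_n,V_n^*$ and an Orlicz affine surface area. The latter vanishes on $\Poin$.
\end{theorem}

The corresponding theory for convex functions was begun by Colesanti, Ludwig and Mussnig \cite{clm}. Let $\CVf$ be the space of convex functions $u:\Rn\to\R$ that are coercive, that is, tend to $+\infty$ at infinity. It carries the topology of pointwise convergence. We call $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ a \emph{standard triple} if $\zeta_0:\R\to\R$ and $\zeta_1,\zeta_2:\R\to[0,\infty)$ are continuous, $\int_0^\infty t^{n-1}\zeta_1(t)\d t<\infty$, and $\zeta_2(t)=0$ for large $t$. With $u^*$ denoting the convex conjugate, put
$$\oZ_\zeta(u)=\zeta_0(\min u)+\int_{\Rn}\zeta_1(u(x))\d x+\int_{\dom u^*}\zeta_2\big(\nabla u^*(y)\cdot y-u^*(y)\big)\d y .$$
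Mussnig found the functional analog of the continuous case of Theorem~\ref{thm:hp}.

\begin{theorem}[\cite{m1}]\label{thm:m}
For every standard triple, $\oZ_\zeta$ is a continuous, $\SLn$ and translation invariant valuation on $\CVf$. For $n\ge2$, every non-negative valuation with these properties is of this form.
\end{theorem}

The same holds for super-coercive functions \cite{m2}. Functional affine surface areas and their semicontinuity are studied in \cite{sttw,bl}. Ba\^eta \cite{b1,b2} characterized the integrals of concave functions of the Hessian determinant among upper semicontinuous valuations on Lipschitz convex functions with polytopal domain. These characterizations assume invariance under the addition of affine functions, which no non-constant $\oZ_\zeta$ has.

We extend Theorem~\ref{thm:m} to upper semicontinuous valuations, without any further invariance. Of continuity we retain only the following. A map $\oZ$ on $\CVf$ is \emph{vertically equicontinuous} if
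$$\oZ(u_k+s_k)-\oZ(u_k)\to0\qquad\text{whenever } u_k\to u \text{ in }\CVf\text{ and } s_k\to0\text{ in }\R.$$
Every continuous map has this property. So does every non-negative, upper semicontinuous map with $\oZ(u+s)=e^{qs}\oZ(u)$ for some $q\in\R$.

To describe the new valuations, let $\Vi(u)=V_n((\dom u^*)^*)$. Let $\CVr$ be the set of $u\in\CVf$ with locally Lipschitz gradient. For a convex body $K\subset\R^{n+1}$, define $u\oplus K$ by $\epi(u\oplus K)=\epi u+K$. If $B^{n+1}$ is the unit ball, then $u\oplus\eta B^{n+1}\in\CVr$ for all $u\in\CVf$ and $\eta>0$. For $y\in\Rn\setminus\{0\}$ and a positive semidefinite matrix $S$, set
$$a(y,S)=y\cdot\operatorname{cof}(S)\,y,\qquad b(y,S)=\min\{z\cdot Sz\,:\,z\cdot y=1\}.$$
Their product is $\det S$. Given a Borel function $F:\R\times[0,\infty)^2\to[0,\infty)$, a continuous function $\zeta_3:\R\to[0,\infty)$ and a Borel set $X\subset\Rn$, let
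$$f(t,y,S)=\begin{cases}F(t,a(y,S),b(y,S)),&y\ne0,\\ \zeta_3(t),&y=0,\end{cases}\qquad
\Omega(u,X)=\int_X f(u,\nabla u,\D^2u)\d x$$
for $u\in\CVr$, and $\Omega(u)=\Omega(u,\Rn)$. Let $Q=(-\frac12,\frac12)^n$ and $c\ge0$. The triple $(F,\zeta_3,c)$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] The function $F(\cdot,1,1)$ is locally integrable. For every $t$, the function $F(t,\cdot,\cdot)$ is continuous and \emph{quasiconcave} in the sense of Morrey, that is,
$$\int_Q f(t,y,S+\D^2\varphi)\d x\le f(t,y,S)$$
whenever $y\neq0$, $\varphi\in C_c^\infty(Q)$ and $S+\D^2\varphi$ is everywhere positive definite.
\item[(A2)] If $v_k\to v$ with $v_k,v\in\CVr$ and $\e_k\to0^+$, then
\begin{align*}
\limsup_{k\to\infty}\Omega(v_k,\argmin v+\e_kB^n)&\le\zeta_3(\min v)V_n(\argmin v),\\
\limsup_{k\to\infty}\big(\Omega(v_k,\{|x|>1/\e_k\})+c\Vi(v_k)\big)&\le c\Vi(v).
\end{align*}
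\end{itemize}
Thus (A2) limits the size of $f$ as $y\to0$ and as $t\to\infty$. Our main result reads as follows.

\begin{theorem*}
Let $n\ge2$. A vertically equicontinuous map $\oZ:\CVf\to[0,\infty)$ is an upper semicontinuous, $\SLn$ and translation invariant valuation if and only if there are a standard triple $\zeta$ and an admissible triple $(F,\zeta_3,c)$ such that
\begin{multline}\label{eq:main}
\oZ(u)=\oZ_\zeta(u)+\zeta_3(\min u)\,V_n(\argmin u)+c\,\Vi(u)\\
+\int_{\{\nabla u\ne0\}}F\big(u,a(\nabla u,\D^2u),b(\nabla u,\D^2u)\big)\d x
\end{multline}
for every $u\in\CVr$, and
\begin{equation}\label{eq:lim}
\oZ(u)=\lim_{\eta\to0^+}\oZ(u\oplus\eta B^{n+1})
\end{equation}
for every $u\in\CVf$.
\end{theorem*}

Examples are given in Remark~\ref{re:ex}, and the classification in Theorem~\ref{thm:m} is recovered in Remark~\ref{re:cont}.

Without vertical equicontinuity further valuations appear, for instance $\zeta_0(\min u)$ with $\zeta_0$ merely upper semicontinuous. However, nothing new survives averaging. A \emph{weight} is a non-negative function $\rho\in C_c^\infty(\R)$, and we set
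$$\oZ^\rho(u)=\int_\R\oZ(u+s)\rho(s)\d s.$$

\begin{theorem}\label{thm:av}
Let $n\ge2$ and let $\oZ:\CVf\to[0,\infty)$ be any upper semicontinuous, $\SLn$ and translation invariant valuation. For every weight $\rho$, the valuation $\oZ^\rho$ satisfies \eqref{eq:main} and \eqref{eq:lim} with a standard and an admissible triple. Its integrand is continuous and has the form $F^\rho(t,a,b)=\int\rho(\tau-t)\d\mu_{a,b}(\tau)$, with Radon measures $\mu_{a,b}$ that depend only on $\oZ$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n\ge2$. The non-negative, upper semicontinuous, $\SLn$ and translation invariant valuations on $\CVf$ that are invariant under the addition of constants are precisely the maps
$$u\mapsto c_0+c_1V_n(\argmin u)+c_2\Vi(u),\qquad c_0,c_1,c_2\ge0.$$
\end{corollary}

\begin{remark}
For each $u$, the averages in Theorem~\ref{thm:av} determine $\oZ(u+s)$ for almost every $s$. We do not describe the remaining values for valuations that are not vertically equicontinuous. Nor do we reduce (A1) and (A2) to pointwise conditions on $F$.
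\end{remark}

\begin{remark}
In \cite{m1}, the function $\zeta_0$ is stated to be non-negative, but negative values have to be allowed. Indeed, let $\zeta_1=\zeta_2=1$ on $[-1,2]$, let $u(x_0)=\min u\in[-1,1]$ and $K=\{u\le\min u+1\}$. Every point of $(K-x_0)^*$ is a subgradient of $u$ at a point of $K$. So the two integrals in $\oZ_\zeta(u)$ add up to at least $V_n(K)+V_n^*(K-x_0)$, which exceeds a positive constant depending only on $n$. Hence $\oZ_\zeta\ge0$ for every sufficiently small $\zeta_0$ supported in $[-1,1]$.
\end{remark}

The treatment of polyhedral functions through growth functions follows \cite{clm,m1}. The idea of packing many copies of a small piece of a convex surface is taken from Ludwig and Reitzner \cite{lr1}, and the definition of the integrand by a cell formula is modelled on the method of Bouchitt\'e, Fonseca and Mascarenhas \cite{bfm}. Throughout, $n\ge2$, and \emph{invariant} means $\SLn$ and translation invariant.

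\section{Convex Functions}

Our general reference is \cite{schneider}. Convergence in $\CVf$ is locally uniform and metrizable, and the members of a convergent sequence have a common minorant $\alpha|x|-\beta$ with $\alpha>0$ \cite[Lemma 8]{clm}. If the limit is differentiable, then subgradients converge locally uniformly to its gradient. We will often use that a function is convex if it is convex near every point. For $K\in\Koin$, let $\ell_K$ be the gauge function of $K$.

The support function of $\dom u^*$ is $u^\infty(x)=\lim_{\lambda\to\infty}u(\lambda x)/\lambda$. Therefore
$$(\dom u^*)^*=\{u^\infty\le1\}=\{x\,:\,u(\lambda x)\le u(0)+\lambda\text{ for all }\lambda>0\}.$$

\begin{lemma}\label{le:vi}
The map $\Vi$ is an upper semicontinuous, invariant valuation on $\CVf$. If $v-u$ is bounded above, then $\Vi(v)\ge\Vi(u)$.
\end{lemma}
\begin{proof}
If $u_k\to u$, the sets $\{u_k^\infty\le1\}$ are uniformly bounded, and by the last description all their accumulation points lie in $\{u^\infty\le1\}$. This gives upper semicontinuity. The other claims follow from the formula for $u^\infty$, which commutes with $\vee$ and $\wedge$.
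\end{proof}

\begin{lemma}\label{le:oplus}
Let $u\in\CVf$ and let $K\subset\R^{n+1}$ be a convex body.
\begin{enumerate}
\item The function $u\oplus K\in\CVf$ depends continuously on $(u,K)$, and $\Vi(u\oplus K)=\Vi(u)$.
\item If $\oW$ is a valuation, then $\oW(u\oplus K)$ is a valuation both in $u$ and in $K$.
\item If $u\in\CVr$ or if $K$ is an ellipsoid, then $u\oplus K\in\CVr$. For an ellipsoid $K$ and $u_k\to u$, the Hessians of $u_k\oplus K$ are locally uniformly bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(u\oplus K)(x)=\min\{u(x-z)+\tau:(z,\tau)\in K\}$ and $(u\oplus K)^*(y)=u^*(y)+h(K,(y,-1))$, where $h$ is the support function. This gives 1. If $A,B,C$ are closed and convex and $A\cup B$ is convex, then adding $C$ commutes with $A\cup B$ and $A\cap B$, which gives 2. Finally, the graph of $u\oplus K$ is touched from above at each point by a translate of the graph of $u$ by a vector of $K$, and also by a translate of $K$. As slopes are locally bounded, this yields the local upper bounds on second differences required in 3.
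\end{proof}

Fix a smooth convex function $\vartheta$ on $\R$ with $\vartheta(\tau)=|\tau|$ for $|\tau|\ge1$. For $\delta>0$, define the \emph{regularized maximum}
$$u\vee_\delta v=\tfrac12\big(u+v+\delta\,\vartheta((u-v)/\delta)\big).$$
It is non-decreasing in $u$ and $v$, preserves $\CVr$, equals $u\vee v$ where $|u-v|\ge\delta$, and lies between $u\vee v$ and $u\vee v+\delta$.

A function $p\in\CVf$ is \emph{polyhedral} if it is a maximum of finitely many affine functions. Then $\epi p=\conv V+\epi\ell_P$, where $V$ is the set of vertices of $\epi p$ and $P\in\Poin$. We call $p$ \emph{generic} if it is polyhedral and the heights, that is the last coordinates, of its vertices are pairwise distinct. Perturbing the heights of the points of $V$ shows that each polyhedral function is a uniform limit of generic ones whose vertices stay bounded. Taking maxima of supporting affine functions, we see that for $u\in\CVf$ and $\delta>0$ there is a generic $\pi\le u$ with $\pi\ge u-\delta$ on a given compact set.

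\begin{lemma}\label{le:gen}
If $\pi$ is generic, then $\pi\vee l$ is generic for a dense set of affine functions $l$.
\end{lemma}
\begin{proof}
A vertex of $\epi(\pi\vee l)$ is a vertex of $\epi\pi$ or the intersection of the graph of $l$ with an edge of $\epi\pi$. No edge is horizontal. So the height at which the graph of $l$ meets the line spanned by an edge is a non-constant rational function of $l$. Distinct edges give distinct functions, because the points of intersection with two distinct lines can be varied independently. It suffices to avoid the zeros of finitely many non-zero rational functions.
\end{proof}

\section{Valuations on Convex Functions}

\subsection{Quasiconcave Integrands}

The functions $a$ and $b$ do not change under $(y,S)\mapsto(\phi^ty,\phi^tS\phi)$ for $\phi\in\SLn$. If $S>0$, a suitable $\phi$ takes $(y,S)$ to $(e_n,\operatorname{diag}(a,1,\dots,1,b))$. Note that $a(y,S)$ is $|y|^2$ times the determinant of the restriction of the form $S$ to $y^\perp$. Hence both $a$ and $b$ are non-decreasing in $S$ and continuous along decreasing sequences of matrices.

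\begin{lemma}\label{le:F}
Let $F=F(a,b)\ge0$ be continuous and quasiconcave on $(0,\infty)^2$. Then $F$ extends continuously to $[0,\infty)^2$, and
\begin{equation}\label{eq:F}
\lambda\mu\,F(a,b)\le F(\lambda a,\mu b)\le F(a,b)\qquad\text{for }0<\lambda,\mu\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Take $y=e_n$, $S=\operatorname{diag}(a,1,\dots,1,b)$ and $\varphi(x)=k^{-2}\chi(x)\omega(kx_i)$, where $i\in\{1,n\}$, $\omega$ is smooth and periodic, and $\chi$ is a cut-off function. Then $\D^2\varphi=\chi\,\omega''(kx_i)\,e_i\otimes e_i+O(1/k)$. Let $k\to\infty$, then $\chi\to1$, and finally let $\omega''$ tend to a function with two values. This shows that $F$ is concave in each variable, and \eqref{eq:F} follows since $F\ge0$. Extend $F$ by limits from the right. By \eqref{eq:F}, the extension is continuous.
\end{proof}

If $u,v,u\vee v,u\wedge v\in\CVr$, then the gradients and Hessians of all four functions agree almost everywhere on $\{u=v\}$. Hence $\Omega$ is an invariant valuation on $\CVr$ whenever it is finite.

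\subsection{Affine Surface Areas}

For each weight $\rho$, fix a weight $\tilde\rho$ such that $|\rho(\cdot-s)-\rho|\le|s|\tilde\rho$ for $|s|\le1$.

\begin{lemma}\label{le:suff}
Let $(F,\zeta_3,c)$ be admissible, let $\rho$ be a weight, and set $\Psi^\rho(v)=\int(\Omega+c\Vi)(v+s)\rho(s)\d s$ for $v\in\CVr$. Then
$$u\mapsto\lim_{\eta\to0^+}\Psi^\rho(u\oplus\eta B^{n+1})$$
is a well defined, upper semicontinuous, vertically equicontinuous, invariant valuation on $\CVf$ that extends $\Psi^\rho$.
\end{lemma}
\begin{proof}
The functional $\Psi^\rho$ belongs to the integrand $f^\rho(t,y,S)=\int f(t+s,y,S)\rho(s)\d s$ and the constant $c\int\rho$. Write $\Omega^\rho$ for the integral of $f^\rho$. By \eqref{eq:F} and dominated convergence, the corresponding $F^\rho$ is continuous, and it is quasiconcave. Applying (A2) to $v_k+s_k\to v+s$ shows that (A2) holds uniformly for bounded vertical shifts, so it holds for the averaged triple. In particular $\Psi^\rho$ is finite. Moreover,
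\begin{equation}\label{eq:flip}
|f^\rho(t+s,y,S)-f^\rho(t,y,S)|\le|s|f^{\tilde\rho}(t,y,S)\qquad\text{for }|s|\le1.
\end{equation}

\emph{Step 1. If $v_k\to v$ with locally uniformly bounded Hessians, then $\limsup\Psi^\rho(v_k)\le\Psi^\rho(v)$.}
By (A2), it suffices to prove $\limsup\Omega^\rho(v_k,X)\le\Omega^\rho(v,X)$ for compact $X\subset\{\nabla v\ne0\}$. We use the classical argument of \cite{morrey,meyers}. Let $\nabla v$ be differentiable at $x_0\in X$, let $(t,y,S)$ be the value, gradient and Hessian of $v$ there, and let $q$ be the second order Taylor polynomial. Let $X_r\ni x_0$ be a cube of side $r$, and let $\chi$ be a rescaled cut-off function supported in its interior and equal to $1$ on the concentric cube $X_r'$ of side $(1-\theta)r$. For $\varphi=\chi(v_k-q)$,
$$S+\D^2\varphi=\chi\D^2v_k+(1-\chi)S+o(1)$$
uniformly, as first $k\to\infty$ and then $r\to0$. For fixed $\kappa>0$, quasiconcavity at $S+\kappa I$, applied to mollifications of $\varphi$, thus gives
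$$\int_{X_r'}f^\rho(t,y,\D^2v_k+\kappa I)\d x\le r^nf^\rho(t,y,S+\kappa I).$$
On $X_r$, the integrand $f^\rho(v_k,\nabla v_k,\D^2v_k)$ is bounded. By monotonicity in the matrix, and continuity at positive definite matrices, it is at most $f^\rho(t,y,\D^2v_k+\kappa I)+o(1)$. Letting $\theta,\kappa\to0$ we obtain
$$\limsup_{r\to0}\limsup_{k\to\infty}r^{-n}\Omega^\rho(v_k,X_r)\le f^\rho(t,y,S).$$
Now sum over the cubes of a grid of mesh $r$ that meet $X$, and apply Fatou's lemma as $r\to0$.

\emph{Step 2. If $v\in\CVr$ and $L\subset\eta B^{n+1}$ is an ellipsoid, where $\eta\le1$, then $\Psi^\rho(v)\le(\Psi^\rho+\eta\Psi^{\tilde\rho})(v\oplus L)$.}
Put $h(y)=h(L,(y,-1))$ and $x'=x+\nabla h(\nabla v(x))$. Since $(v\oplus L)^*=v^*+h$, we have $\nabla(v\oplus L)(x')=\nabla v(x)$ and $|(v\oplus L)(x')-v(x)|\le\eta$. Hence $x\mapsto x'$ is a locally bi-Lipschitz bijection of $\Rn$. Write $y=\nabla v(x)$, $S=\D^2v(x)$ and $H=\D^2h(y)\ge0$. Almost everywhere, the Jacobian is $\det(I+HS)$ and the Hessian of $v\oplus L$ at $x'$ is $S'=S(I+HS)^{-1}$. We claim that
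$$f^\rho(t,y,S)\le f^\rho(t,y,S')\det(I+HS).$$
This is clear for $y=0$. If $y\ne0$ and $S>0$, then $S'=(S^{-1}+H)^{-1}\le S$, and the claim holds because $F^\rho/(ab)$ is non-increasing in $a$ and $b$ by \eqref{eq:F}. For singular $S$, pass to the decreasing limit from $S+\kappa I$. A change of variables and \eqref{eq:flip} finish this step.

\emph{Step 3.} Let $u_k\in\CVr$ converge to $u\in\CVf$, and let $L\subset B^{n+1}$ be a centered ellipsoid. By the first two steps and Lemma~\ref{le:oplus},
$$\limsup_{k\to\infty}\Psi^\rho(u_k)\le(\Psi^\rho+\eta\Psi^{\tilde\rho})(u\oplus\eta L)\qquad\text{for }0<\eta\le1 .$$
So $\Psi^\rho$ is bounded along all such sequences. The same is then true for $\Psi^{\tilde\rho}$, and hence
\begin{equation}\label{eq:star}
\limsup_{k\to\infty}\Psi^\rho(u_k)\le\liminf_{\eta\to0^+}\Psi^\rho(u\oplus\eta L)<\infty.
\end{equation}
Taking $u_k=u\oplus\eta_kL'$ with another ellipsoid $L'$, we see that $\lim_{\eta\to0^+}\Psi^\rho(u\oplus\eta L)$ exists and does not depend on $L$. Consequently it is invariant. It extends $\Psi^\rho$ by Step 1 and \eqref{eq:star}, and it is a valuation by Lemma~\ref{le:oplus}. Upper semicontinuity follows from \eqref{eq:star} by a diagonal argument, and vertical equicontinuity from \eqref{eq:flip}.
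\end{proof}

\begin{remark}\label{re:ex}
Let $\xi\ge0$ be continuous with compact support in $\R$.

(i) If $G\ge0$ is continuous and concave on $[0,\infty)^2$ with $G(0,0)=0$, then $(\xi(t)G(a,ab),0,0)$ is admissible. Since $a$ and $ab$ are linear in the minors of $S$, Jensen's inequality gives (A1). For (A2), use $G\le\e+C_\e(a+ab)$ and $a\le|y|^2\det(I+S)$. By the area formula, the integrals of $a$ and $ab$ over $\argmin v+\e_kB^n$ tend to $0$. The case $(ab)^{1/(n+2)}$ is a weighted affine surface area of the graph, and $a^{1/(n+1)}$ gives an average of the affine surface areas of the sublevel sets.

(ii) The triple $(\xi(t)\min\{b,1\},\xi,0)$ is admissible, because $b$ is concave in $S$ and $f\le\xi$. This integrand can be positive where the Hessian has rank one and the level sets are flat.
\end{remark}

\section{Classification of Valuations}

\subsection{General Considerations}

The first lemma is a version of \cite[Lemma 5.1]{m1} and \cite[Lemma 17]{clm} that needs no continuity.

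\begin{lemma}\label{le:red}
Let $\oW$ be a translation invariant valuation on polyhedral functions with $\oW(\ell_P+t)=0$ for all $P\in\Poin$ and $t\in\R$. Then $\oW$ vanishes on generic functions.
\end{lemma}
\begin{proof}
Let $\epi p=\conv V+C$, where $C=\epi\ell_P$ and the points of $V$ have distinct heights. We use induction on $|V|$, the case $|V|=1$ being the hypothesis. Let $z_0$ be the lowest point of $V$, $V'=V\setminus\{z_0\}$ and $C'=C+\pos(V'-z_0)$. Then $C'=\epi\ell_{P'}$ for some $P'\in\Poin$. Consider the points $z_0+\lambda(z-z_0)+z'$ with $z\in\conv V'$ and $z'\in C$. Those with $0\le\lambda\le1$ form $\epi p$, and those with $\lambda\ge1$ form $\conv V'+C'$. The values of $\lambda$ that occur for a given point form an interval. So these two sets have union $z_0+C'$ and intersection $\conv V'+C$. The valuation property and the induction hypothesis give $\oW(p)=0$.
\end{proof}

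\begin{lemma}\label{le:loc}
Let $\oW$ be a valuation on $\CVf$. Let $u,v,u'\in\CVf$ with $u\le v$ or $v\le u$, and suppose that $u'=u$ on an open set $N\supset\cl\{u\ne v\}$. Define $v'=v$ on $N$ and $v'=u'$ elsewhere. Then $v'\in\CVf$ and
$$\oW(u')-\oW(v')=\oW(u)-\oW(v).$$
\end{lemma}
\begin{proof}
The function $v'$ is locally convex and coercive. By symmetry we may assume $u\le v$. Checking on $N$ and off $N$, we find $(u\vee u')\wedge v=u$ and $(u\vee u')\vee v=v\vee v'$. Hence $\oW(u)-\oW(v)=\oW(u\vee u')-\oW(v\vee v')$. The right side is unchanged if $(u,v)$ and $(u',v')$ are interchanged.
\end{proof}

\subsection{Growth Functions}

From now on, $\oZ:\CVf\to[0,\infty)$ is an upper semicontinuous, invariant valuation, and $\rho$ is a weight. Vertical equicontinuity is not used before Section~\ref{se:proof}. As $\oZ$ is locally bounded, Fatou's lemma shows that $\oZ^\rho$ is again an upper semicontinuous, invariant valuation.

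\begin{lemma}\label{le:growth}
There are a unique standard triple $\zeta$ and a unique $c\ge0$ such that
$$\oY=\oY^\rho=\oZ^\rho-\oZ_\zeta-c\Vi$$
vanishes on generic functions.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:hp}, applied to $K\mapsto\oZ^\rho(\ell_K+t)$, yields \emph{growth functions} $\psi_0,\psi_1,\psi_2$ with
$$\oZ^\rho(\ell_P+t)=\psi_0(t)+\psi_1(t)V_n(P)+\psi_2(t)V_n^*(P)\qquad\text{for }P\in\Poin .$$
Dilating $P$ shows that they are smooth and that $\psi_1,\psi_2\ge0$. For polyhedral $p$, the function $V_p(t)=V_n(\{p\le t\})$ vanishes below the lowest vertex and is a polynomial of degree at most $n$ above the highest one. So the distribution $V_p^{(n+1)}$ has compact support, and we may define
$$\oW(p)=\psi_0(\min p)+\frac1{n!}\big\langle V_p^{(n+1)},\psi_1\big\rangle+\sum_{(x,t)}\psi_2(t)V_n(\partial p(x)),$$
where the sum is over the vertices of $\epi p$. This sum is the last term of $\oZ_\zeta$, if $\zeta_2$ is $\psi_2$ cut off above the vertices. Thus $\oW$ is a translation invariant valuation, and it is continuous along sequences with bounded vertices. It agrees with $\oZ^\rho$ on all $\ell_P+t$, hence on generic functions by Lemma~\ref{le:red}. By approximation, $0\le\oW(p)\le\oZ^\rho(p)$ for every polyhedral $p$.

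If $V(\tau)=(\lambda+s(\tau-t))^n$ for $\tau\ge t$ and $V(\tau)=0$ otherwise, then $\frac1{n!}\langle V^{(n+1)},\psi_1\rangle=\sum_{j=0}^ns^{n-j}(-\lambda)^j\psi_1^{(j)}(t)/j!$. Hence, for $\lambda\ge0$,
\begin{equation}\label{eq:test}
\oW\big(t+(\ell_P-\lambda)\vee0\big)=\psi_0(t)+\psi_2(t)V_n^*(P)+V_n(P)\sum_{j=0}^n\frac{(-\lambda)^j}{j!}\psi_1^{(j)}(t).
\end{equation}
Letting $\lambda\to\infty$ gives $\zeta_1:=(-1)^n\psi_1^{(n)}/n!\ge0$. For $T>0$ and $0<s\le1$, let $p_{T,s}=\ell_P\vee(T+(\ell_P-T)/s)$. Then
$$\oW(p_{T,s})-\oW(\ell_P)=(s^{-n}-1)\psi_2(T)V_n^*(P)+V_n(P)\sum_{j=0}^{n-1}(s^{n-j}-1)\frac{(-T)^j}{j!}\psi_1^{(j)}(T).$$
Since $p_{T,s}\to\ell_P$ as $T\to\infty$, uniformly in $s$, this expression is bounded for large $T$ and all $s\in(0,1]$. Therefore $\psi_2(T)=0$ for large $T$, and $T^j\psi_1^{(j)}(T)$ stays bounded for $j<n$. By Taylor's formula,
$$\psi_1(t)=\sum_{j=0}^{n-1}\frac{(t-T)^j}{j!}\psi_1^{(j)}(T)+n\int_t^T(\tau-t)^{n-1}\zeta_1(\tau)\d\tau .$$
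The sum is bounded as $T\to\infty$, so $\zeta_1$ has a finite moment of order $n-1$ and the sum converges. For two values of $t$ the sums differ by $O(1/T)$. Hence the limit is a constant $c$, and
\begin{equation}\label{eq:psi}
\psi_1(t)=c+n\int_0^\infty r^{n-1}\zeta_1(t+r)\d r .
\end{equation}
Letting $t\to\infty$ shows that $c\ge0$. For $\zeta=(\psi_0,\zeta_1,\psi_2)$, the valuation $\oZ_\zeta+c\Vi$ has the growth functions $\psi_0,\psi_1,\psi_2$, and Lemma~\ref{le:red} applies. Uniqueness holds because the growth functions determine $\zeta$ and $c$.
\end{proof}

The invariant valuation $\oY+c\Vi$ is upper semicontinuous. So, by Lemma~\ref{le:vi},
\begin{equation}\label{eq:usc}
\limsup_{k\to\infty}\oY(u_k)\le\oY(u)\quad\text{if $u_k\to u$ and each $u_k-u$ is bounded above.}
\end{equation}
Approximating $u$ from below by generic functions gives $\oY\ge0$, and thus $\oY$ is locally bounded. By uniqueness, $\oY^\rho$ is additive and positively homogeneous in $\rho$, hence monotone in $\rho$, and $\oY^\rho(u+s)=\oY^{\rho(\cdot-s)}(u)$. We mark objects that belong to $\tilde\rho$ with a tilde. Then
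\begin{equation}\label{eq:vert}
|\oY(u+s)-\oY(u)|\le|s|\,\tY(u)\qquad\text{for }|s|\le1 .
\end{equation}
Everything that we prove for $\oY$ also applies to $\tY$.

\begin{lemma}\label{le:reg}
For every $u\in\CVf$, we have $\oY(u)=\lim_{\eta\to0^+}\oY(u\oplus\eta B^{n+1})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:oplus}, $\mu(K)=\oY(u\oplus K)$ is an upper semicontinuous valuation on convex bodies in $\R^{n+1}$. It is invariant under horizontal translations. Let $M$ bound $\oY(u\oplus K)$ and $\tY(u\oplus K)$ for $K\subset2B^{n+1}$. Fix $K\subset B^{n+1}$ and $z\in B^{n+1}$ with last coordinate $\tau$, and put
$$\Delta_h(s)=\mu(K+[0,hz]+se_{n+1})-\mu(K+se_{n+1}).$$
Dividing a segment into two parts gives $\Delta_{h+h'}(0)=\Delta_h(0)+\Delta_{h'}(h\tau)$. The left side is symmetric in $h$ and $h'$. So, for $h,h'\in[0,1]$, we obtain from \eqref{eq:vert} that
$$|\Delta_h(h'\tau)-\Delta_h(0)|=|\Delta_{h'}(h\tau)-\Delta_{h'}(0)|\le2Mh .$$
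For $h=1/k$ we have $\Delta_1(0)=\sum_{i=0}^{k-1}\Delta_h(ih\tau)$, and hence $|\Delta_{1/k}(0)|\le3M/k$. Any non-zero $z'\in B^{n+1}$ is of the form $z/k$ with $|z|\le1$ and $1/k\le2|z'|$. Therefore
$$|\mu(K+[0,z'])-\mu(K)|\le6M|z'| .$$
The ball $\eta B^{n+1}$ is a limit of zonotopes $\sum_i[0,z_i]\subset2\eta B^{n+1}$. Since mean width is additive, $\sum_i|z_i|\le C\eta$ with $C=C(n)$. Adding one segment at a time and using upper semicontinuity, we get $\mu(\eta B^{n+1})\ge\mu(\{0\})-6MC\eta$ for $\eta\le1/2$. The reverse inequality in the limit is upper semicontinuity at $\{0\}$.
\end{proof}

\subsection{Localization}

Let $N\subset\Rn$ be open. We call $w\in\CVf$ a \emph{bump in $N$} if there is a generic $\pi\le w$ with $\cl\{\pi<w\}\subset N$. In this case $w^\flat$ denotes the supremum of the supporting affine functions of $w$ at points of $N$. It is convex and agrees with $w$ on $N$.

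\begin{lemma}\label{le:super}
Let $w_1,\dots,w_k$ be bumps in pairwise disjoint open sets $N_i$. If $u\in\CVf$ equals $w_i+s_i$ on $N_i$, where $|s_i|\le s\le1$, then $\sum_i\oY(w_i)\le(\oY+s\tY)(u)$.
\end{lemma}
\begin{proof}
By \eqref{eq:vert} it suffices to treat $s=0$, for both $\oY$ and $\tY$. By Lemma~\ref{le:loc}, replacing $u$ on $N_i$ by the generic function belonging to $w_i$ lowers $\oY$ by $\oY(w_i)$. After $k$ such replacements the value is still non-negative.
\end{proof}

For $u\in\CVf$ and compact $X\subset\Rn$, define
$$m(u,X)=\sup\ \limsup_{k\to\infty}\oY(w_k).$$
Here the supremum is over all sequences $w_k\to u$ of bumps in $X+\e_k\interior B^n$, with $\e_k\to0^+$. This quantity is finite and monotone in $X$, and it does not change if $u$ and $X$ are moved by the same translation or element of $\SLn$. Diagonal arguments show that it is upper semicontinuous in $u$ and is attained as a limit. The similar suprema below are attained for the same reason.

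\begin{lemma}\label{le:sub}
If $H^+$ and $H^-$ are the closed half-spaces bounded by a hyperplane, then
$$m(u,X)\le m(u,X\cap H^+)+m(u,X\cap H^-).$$
\end{lemma}
\begin{proof}
Let $w\ge\pi$ be a bump in a bounded open set $N$, let $\e>0$, and write $H^+=\{d\le0\}$ with an affine function $d$. Let $x$ belong to the compact set $A=\cl\{\pi<w\}\cap\{d\ge\e\}$, and let $l$ support $w$ at $x$. Choose first $\gamma>0$ and then $\alpha>0$ small, and set
$$l_x=(1-\alpha)l+\alpha\min w+\gamma(d-\e/2).$$
Then $l_x(x)>w(x)$, and $l_x<w+\e$ on $\e^{-1}B^n$. On $H^+$ we have $w-l_x\ge\alpha(w-\min w)+\gamma\e/2$, which is at least a positive multiple of $1+|\cdot|$. Select finitely many $l_x$ whose maximum $\sigma$ exceeds $w$ on $A$. All these properties survive small perturbations of the $l_x$. By repeated use of Lemma~\ref{le:gen} we may therefore assume that $\pi\vee\sigma$ is generic.

Now $w^+=w\vee\sigma$ is a bump in $N\cap\{d<\e\}$. It equals $w$ on $H^+$ and is within $\e$ of $w$ on $\e^{-1}B^n$. Construct $w^-$ from $H^-$ in the same way. Since $w^+\wedge w^-=w$ and $\oY\ge0$, we have $\oY(w)\le\oY(w^+)+\oY(w^-)$. Apply this to a sequence that realizes $m(u,X)$, with $\e\to0$.
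\end{proof}

\begin{lemma}\label{le:glue}
Let $U\in\CVf$ and $\delta>0$. Let $M_i$ be finitely many disjoint open cubes, and let $w_i$ be bumps in open sets $N_i\subset M_i$. Suppose that
\begin{itemize}
\item $w_i\ge U-\delta$ on $N_i$ and $w_i\le U+\delta$ on $M_i$;
\item each segment from $N_i$ to $\partial M_i$ contains a point where $U$ lies at least $5\delta$ below its chord over that segment.
\end{itemize}
Then there is a bump in $\bigcup_iM_i$ that equals $w_i$ on each $N_i$ and is within $3\delta$ of $U$ on a prescribed compact set.
\end{lemma}
\begin{proof}
Let $l$ support $w_i$ at $x\in N_i$, and let $z\in\partial M_i$. If $l(z)>U(z)-4\delta$, then on $[x,z]$ the function $l$ exceeds the chord of $U$ minus $4\delta$. This contradicts $l\le U+\delta$ on $M_i$. Hence $w_i^\flat\le U-4\delta$ on $\partial M_i$. Choose a generic $\pi$ with $U-3\delta\le\pi\le U-\delta$ on a sufficiently large ball. The function that equals $\pi\vee w_i^\flat$ on $M_i$ and $\pi$ elsewhere agrees with $\pi$ near each $\partial M_i$. So it is convex, and it has the required properties.
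\end{proof}

\subsection{The Integrand}

A \emph{jet} is a triple $j=(t,y,S)$ with $y\ne0$ and $S\ge0$. We write $q_j(x)=t+y\cdot x+\frac12x\cdot Sx$ and $j+\kappa=(t,y,S+\kappa I)$. The jet of $u$ at $x$ is $ju(x)=(u(x),\nabla u(x),\D^2u(x))$. The distance of two jets is the largest distance of their components, with the operator norm for matrices. Define
$$g(j)=\sup\ \limsup_{k\to\infty}r_k^{-n}\oY(w_k).$$
Here the supremum is over all $r_k\to0^+$, all jets $j_k\to j$, and all bumps $w_k$ in $r_kQ$ with $\sup_{2r_kQ}|w_k-q_{j_k}|=o(r_k^2)$. By a diagonal argument, $g$ is upper semicontinuous.

The next lemma distributes copies of one small bump along a given graph. The parameter $\kappa$ supplies the curvature that is needed to keep the copies in convex position when $S$ is singular.

\begin{lemma}\label{le:pack}
Let $0<\theta\le\frac18$, $\kappa\ge0$ and $\lambda>0$, and let $J$ be a compact set of jets with $S+\kappa I\ge\lambda I$. The following holds for all sufficiently small $\e>0$. Let $j\in J$, and let $U\in\CVf\cap C^2(\Rn)$ have jets within $\e$ of $j+\kappa$ on a bounded open set $N$. Let $r_k\to0^+$, let $j_k$ be jets within $\e$ of $j$, and let $w_k$ be bumps in $r_kQ$ with
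$$|w_k-q_{j_k}|\le\lambda\theta^2r_k^2/320\quad\text{on }2r_kQ .$$
Then
$$(1+4\theta)^{-n}V_n(N)\limsup_{k\to\infty}r_k^{-n}\oY(w_k)\le m(U,\cl N)+2\e\,\tilde m(U,\cl N).$$
\end{lemma}
\begin{proof}
Write $j=(t,y,S)$, $j_k=(t_k,y_k,S_k)$ and $r=r_k$. Set $s=(1+4\theta)r$, $\delta=\lambda\theta^2r^2/160$ and $\kappa'=\max\{\kappa-2\e,0\}$. Let $\omega$ be the even, $s$-periodic $C^{1,1}$ function with $\omega(\tau)=-\tau^2/2$ for $|\tau|\le(1+2\theta)r/2$ and $\omega''=(1+2\theta)/(2\theta)$ on the rest of a period. Fix $\chi\in C_c^\infty(N)$ with $0\le\chi\le1$, and put
$$U_r(x)=U(x)+\kappa'\chi(x)\sum_{l=1}^n\omega(x\cdot e_l).$$
If $\kappa'>0$, then $\D^2U\ge(\kappa'+\e)I$ on $N$. Since $\omega,\omega'\to0$ and $\omega''\ge-1$, the function $U_r$ is convex for small $r$, and $U_r\to U$.

Let $M_i=x_i+sQ$, with $x_i\in s\mathbb Z^n$, be the cubes on which $\chi=1$, and let $N_i=x_i+(1+2\theta)rQ$. On $M_i$,
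$$U_r(x)=U_i(x)+\kappa'\sum_{l=1}^n\bar\omega((x-x_i)\cdot e_l),\qquad U_i(x)=U(x)-\frac{\kappa'}2|x-x_i|^2,$$
where $\bar\omega(\tau)=\omega(\tau)+\tau^2/2$. Here $U_i$ is convex on $M_i$, with Hessian within $3\e$ of $S$. The function $\bar\omega\ge0$ is convex and vanishes for $|\tau|\le(1+2\theta)r/2$, and $\bar\omega''\ge1$ on the two remaining parts of $[-s/2,s/2]$, each of length $\theta r$.

Along a segment from $N_i$ to $\partial M_i$, some coordinate traverses one of these parts. We may assume $\e\le\lambda/12$. If $\kappa\ge\lambda/2$, then $\kappa'\ge\lambda/4$, and otherwise $\D^2U_i\ge\frac\lambda4I$. In both cases, on this part of the segment $U_r$ has second derivative at least $\lambda/4$ with respect to that coordinate. So at some point it lies at least $\frac\lambda4(\theta r)^2/8=5\delta$ below its chord.

Since $n\ge2$ and $y\ne0$, there is $\phi_i\in\SLn$ with $\phi_i^ty_k=\nabla U(x_i)$ and $\|\phi_i-I\|\le C\e$, where $C$ depends only on $J$. For small $\e$, the function
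$$w_{k,i}(x)=w_k(\phi_i(x-x_i))+U(x_i)-t_k$$
is a bump in $N_i$, and $|w_{k,i}-U_i|\le\delta/2+C'\e r^2\le\delta$ on $M_i$, with $C'=C'(J)$. As $U_r\ge U_i$ on $M_i$ with equality on $N_i$, Lemma~\ref{le:glue} applies to $U_r$. It gives bumps $\bar w_k\to U$ in $N$ that equal $w_{k,i}$ on $N_i$. By invariance and Lemma~\ref{le:super}, the number of cubes times $\oY(w_k)$ is at most $(\oY+2\e\tY)(\bar w_k)$. Let $k\to\infty$, and then let $\{\chi=1\}$ exhaust $N$.
\end{proof}

\begin{lemma}\label{le:upper}
The function $g$ is locally bounded. If $u\in\CVr$ and $X\subset\{\nabla u\ne0\}$ is compact, then $m(u,X)\le\int_Xg(ju)\d x$.
\end{lemma}
\begin{proof}
Let $L>0$, and let $(t,y)$ range over a compact set with $y\ne0$. We claim that $r^{-n}\oY(w)$ is uniformly bounded for small $r$ and all bumps $w$ in $rQ$ with $|w(x)-t-y\cdot x|\le Lr^2$ on $2rQ$. Otherwise there is a sequence of such bumps with $r_k\to0$, $(t_k,y_k,0)\to j$ and $r_k^{-n}\oY(w_k)\to\infty$. This contradicts Lemma~\ref{le:pack} with $\theta=\frac18$, $\kappa=\lambda=320L/\theta^2$, $J=\{j\}$, $U=q_{j+\kappa}$ and a small ball $N$.

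The claim shows that $g$ is locally bounded. Let $X_r(x)$ be the closed cube containing $x$ in a grid of mesh $r$. The claim also shows that $r^{-n}m(u,X_r(x))$ is uniformly bounded for small $r$ and cubes that meet $X$. If $\nabla u$ is differentiable at $x\in X$, then the definition of $g$ gives $\limsup_{r\to0}r^{-n}m(u,X_r(x))\le g(ju(x))$. By Lemma~\ref{le:sub}, $m(u,X)$ is at most the sum of $m(u,\cdot)$ over the cubes that meet $X$. Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{le:dens}
There is a continuous function $F=F^\rho$ satisfying {\rm(A1)} such that $g(t,y,S)=F(t,a(y,S),b(y,S))$ for $S>0$. For $u\in\CVr$ and compact $X\subset\{\nabla u\ne0\}$, we have
$$m(u,X)\le\Omega(u,X),$$
with equality if $X$ is a finite union of cubes.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:pack} to a sequence that realizes $g(j)$, and estimate $\tilde m$ by Lemma~\ref{le:upper}. For $j\in J$ and any parallelepiped $X$ on which the jets of $U$ are within $\e$ of $j+\kappa$, we obtain
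\begin{equation}\label{eq:P}
m(U,X)\ge\big((1+4\theta)^{-n}g(j)-C\e\big)V_n(X),\qquad C=C(J,\kappa).
\end{equation}
By definition, $g(j')\ge\limsup_{r\to0}r^{-n}m(q_{j'},r\cl Q)$. Hence $g(j')\ge(1+4\theta)^{-n}g(j)-C\e$ if the distance of $j'$ from $j+\kappa$ is less than $\e$. With $\kappa=0$ this shows that $g$ is continuous at jets with $S>0$. With $\kappa>0$ it gives
\begin{equation}\label{eq:mono}
g(j)\le g(j+\kappa)\qquad\text{for every jet }j.
\end{equation}
If $S>0$ and $\phi\in\SLn$, then $m(q_j\circ\phi,r\cl Q)=m(q_j,r\phi\cl Q)$, so \eqref{eq:P} yields $g(t,\phi^ty,\phi^tS\phi)\ge g(t,y,S)$. Using $\phi^{-1}$ gives equality. Thus, for $S>0$, the function $g$ is a continuous function $F$ of $(t,a,b)$.

Next, let $U\in\CVf\cap C^2(\Rn)$ satisfy $\nabla U\ne0$ and $\D^2U>0$ on a finite union of closed cubes $X$. Let $X_i\subset\interior X$ be finitely many disjoint closed cubes. Lemma~\ref{le:glue}, with slightly larger cubes $M_i$ and $\delta\to0$, and Lemma~\ref{le:super} show that $m(U,X)\ge\sum_im(U,X_i)$. Choosing small cubes that nearly exhaust $X$, we get from \eqref{eq:P} with $\kappa=0$ that
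\begin{equation}\label{eq:low}
m(U,X)\ge\int_Xg(jU)\d x .
\end{equation}

Let $j=(t,y,S)$ and $\varphi$ be as in (A1), and extend $\varphi$ periodically. For odd $k$ and $r=1/k$, let $U(x)=q_j(x)+r^4\varphi(x/r^2)$ on $rQ$ and $U=q_j$ elsewhere. Since $U-q_j=o(r^2)$, inequality \eqref{eq:low} gives
$$g(j)\ge\limsup_{r\to0}r^{-n}m(U,r\cl Q)\ge\int_Qg(t,y,S+\D^2\varphi)\d x .$$
So $F(t,\cdot,\cdot)$ is quasiconcave, and it extends to $[0,\infty)^2$ by Lemma~\ref{le:F}. By \eqref{eq:vert}, we have $|F(t+s,a,b)-F(t,a,b)|\le|s|\tilde F(t,a,b)$, and therefore the extension is jointly continuous. Letting $\kappa\to0$ in \eqref{eq:mono} gives $g\le f$ for all jets, and the inequality $m\le\Omega$ follows from Lemma~\ref{le:upper}.

For the reverse inequality, apply \eqref{eq:low} to mollifications of $u_\kappa=u+\frac\kappa2|x|^2$, where $\kappa>0$ is small. Their Hessians are at least $\kappa I$ and converge boundedly almost everywhere on $X$. As $m$ is upper semicontinuous, $m(u_\kappa,X)\ge\Omega(u_\kappa,X)$. For $S>0$ we have $b(y,S)^{-1/2}=|S^{-1/2}y|$. Hence $b(y+\kappa x,S+\kappa I)^{-1/2}$ differs from $b(y,S+\kappa I)^{-1/2}$ by at most $\sqrt\kappa|x|$, for any $S\ge0$. It follows that $b(y+\kappa x,S+\kappa I)\to b(y,S)$ as $\kappa\to0$. Since $a$ is continuous, $\Omega(u_\kappa,X)\to\Omega(u,X)$, and thus $m(u,X)\ge\Omega(u,X)$.
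\end{proof}

\subsection{The Minimum and Infinity}

It remains to determine what is concentrated at the minimizers and at infinity. For $t\in\R$, $K\in\Kn$ and $u\in\CVf$, we define $\Phi(t,K)$ and $E(u)$ as the supremum of $\limsup_k\oY(w_k)$ over the following sequences, where $\e_k\to0^+$.
\begin{itemize}
\item For $\Phi(t,K)$: bumps $w_k$ in open subsets of $K+\e_kB^n$ on which $|w_k-t|\le\e_k$ and all subgradients of $w_k$ have norm at most $\e_k$.
\item For $E(u)$: bumps $w_k$ in $\{|x|>2R_k\}$ with $|w_k-u|\le\e_k$ on $\{|x|\ge R_k\}$, where $R_k\to\infty$.
\end{itemize}
Note that $E(u)$ does not change if $u$ is modified on a bounded set.

\begin{lemma}\label{le:dec}
Let $u\in\CVf$, $t=\min u$ and $K=\argmin u$. Then $\oY(u)\ge\Phi(t,K)+E(u)$. If $u\in\CVr$, then
\begin{equation}\label{eq:dec}
\oY(u)=\Phi(t,K)+\Omega(u,\Rn\setminus K)+E(u),
\end{equation}
and, for every polytope $P$ with $K\subset\interior P$,
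\begin{equation}\label{eq:decP}
\oY(u)\le m(u,P)+\Omega(u,\Rn\setminus P)+E(u).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Lower bounds.} Let $u\in\CVr$, let $X\subset\Rn\setminus K$ be a finite union of closed cubes, and let $M=1+\max_X(u-t)$. Take $\alpha>0$ with $2\alpha M<\min\{1,\min_X(u-t)\}$, and set $u'=u-\alpha(u-t)$. Let $w_k^0$, $w_k^1$, $w_k^2$ realize $\Phi(t,K)$, $m(u',X)$ and $E(u)$, respectively. As $k\to\infty$, we have uniformly on $\Rn$
$$(w_k^0)^\flat\le t+o(1)(1+|x|),\qquad(w_k^1)^\flat\le u'+o(1)(1+|x|),\qquad(w_k^2)^\flat\le u+o(1).$$
The first two bounds follow from the convergence of values and subgradients. The third is clear for $|x|\ge R_k$. For $|x|<R_k$, let $l$ support $w_k^2$ at $z$, where $|z|>2R_k$. The convex function $u-l$ is at most $\e_k$ at $z$. It is at least $-\e_k$ where $[z,x]$ meets the sphere of radius $R_k$, which happens after at least a third of the way. Hence $(u-l)(x)\ge-5\e_k$.

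Consider
$$\bar w_k=\max\big\{u-3\alpha M,\ (w_k^0)^\flat+\alpha,\ (w_k^1)^\flat,\ (w_k^2)^\flat-2\alpha M\big\}.$$
Recall that $u-t$ grows at least linearly. For large $k$, the three bounds therefore show that $|\bar w_k-u|\le3\alpha M$ on $\Rn$, and that $\bar w_k$ equals $w_k^0+\alpha$, $w_k^1$ and $w_k^2-2\alpha M$ on the three disjoint open sets belonging to these bumps. By Lemmas~\ref{le:super} and~\ref{le:dens},
$$\Phi(t,K)+\Omega(u',X)+E(u)\le\limsup_{k\to\infty}(\oY+2\alpha M\tY)(\bar w_k).$$
Let $\alpha\to0$, using \eqref{eq:usc} and the continuity of $F$, and then let $X$ exhaust $\Rn\setminus K$. This proves ``$\ge$'' in \eqref{eq:dec}. For general $u$, omit $X$ and $w_k^1$ and take $M=1$.

\emph{Upper bounds.} Let $T>t$ and $0<\alpha<1$. Choose a generic $\sigma$ with
\begin{equation}\label{eq:sigma}
\sigma\le u+\alpha(T+1-u)\ \text{ on }\Rn,\qquad\sigma>u\ \text{ on }\{u\le T\}.
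\end{equation}
Then $u\vee\sigma$ is a bump in $\{u>T\}$. It equals $u$ on $\{u\ge T+1\}$. Next choose generic functions $\sigma_k\le u+(u-T-3)/k$ that converge to $u$ and exceed $u$ on $\{T+4\le u\le T+5\}$. Let $w_k=u\vee\sigma_k$ on $\{u<T+5\}$ and $w_k=\sigma_k$ on $\{u>T+4\}$. These are bumps in $\{u<T+5\}$ that converge to $u$ and equal $u$ on $\{u<T+3\}$. By Lemma~\ref{le:loc} and $\oY\ge0$, we have $\oY(u)-\oY(u\vee\sigma)\le\oY(w_k)$. Hence
$$\oY(u)\le\oY(u\vee\sigma)+m(u,X)$$
for a large cube $X\supset P$. Cut $X$ successively along the facet hyperplanes of $P$. Lemmas~\ref{le:sub} and~\ref{le:dens} give $m(u,X)\le m(u,P)+\Omega(u,\Rn\setminus P)$. If $T\to\infty$ and $\alpha T\to0$, then $u\vee\sigma\to u$ uniformly, so $\limsup\oY(u\vee\sigma)\le E(u)$. This proves \eqref{eq:decP}. Since $u$ is continuously differentiable, $\limsup m(u,P)\le\Phi(t,K)$ as $P$ shrinks to $K$, and \eqref{eq:dec} follows.
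\end{proof}

\begin{lemma}\label{le:phi}
There is a continuous function $\zeta_3\ge0$ with $\Phi(t,K)=\zeta_3(t)V_n(K)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:dec}, $\Phi$ is finite. By definition, $\Phi(t,\cdot)$ is monotone, upper semicontinuous and invariant. For $K$ in a fixed ball and large $R$, let
$$u_K=(t+\dist(\cdot,K)^2)\vee_1(|\cdot|^4-R)\in\CVr .$$
These functions have minimum $t$, attained exactly on $K$, and they agree outside a bounded set. If $K\cup L$ is convex, then $u_{K\cup L}=u_K\wedge u_L$ and $u_{K\cap L}=u_K\vee u_L$. So \eqref{eq:dec} shows that $\Phi(t,\cdot)$ is a valuation.

By Theorem~\ref{thm:hp} and translation invariance, $\Phi(t,P)=c_0(t)+\zeta_3(t)V_n(P)$ for all polytopes with interior points. Approximation from outside extends this to $\Kn$. For $P\in\Poin$, Lemma~\ref{le:dec} gives $0\le c_0(t)=\Phi(t,\{0\})\le\oY(\ell_P+t)=0$. Finally, $|\Phi(t+s,K)-\Phi(t,K)|\le|s|\tilde\Phi(t,K)$ by \eqref{eq:vert}, so $\zeta_3$ is continuous.
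\end{proof}

\begin{lemma}\label{le:Y}
We have $\oY=\Omega$ on $\CVr$, and $(F,\zeta_3,c)$ is admissible.
\end{lemma}
\begin{proof}
By the last two lemmas, $E=\oY-\Omega$ is a non-negative, translation invariant valuation on $\CVr$. Fix $u\in\CVr$. For a horizontal vector $z\in\R^{n+1}$, the function $h\mapsto E(u\oplus[0,hz])-E(u)$ is additive on $[0,\infty)$ and bounded below, hence non-negative. It follows that $E(u)\le E(v_\lambda)$, where $v_\lambda=u\oplus([-\lambda,\lambda]^n\times\{0\})$.

Let $t=\min u$, and let $P\in\Poin$ contain $(\dom u^*)^*$ in its interior. Then $(1+\gamma)P^*\subset\interior\dom v_\lambda^*$ for some $\gamma>0$, so $v_\lambda-(1+\gamma)\ell_P$ is bounded below. Therefore $w_\lambda=v_\lambda\vee(\ell_P+t)$ equals $v_\lambda$ outside a bounded set. By Lemma~\ref{le:dec},
$$E(u)\le E(v_\lambda)=E(w_\lambda)\le\oY(w_\lambda),\qquad\text{and}\qquad\Vi(w_\lambda)=\Vi(u).$$
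As $\lambda\to\infty$, we have $w_\lambda\to\ell_P+t$. The upper semicontinuity of $\oY+c\Vi$ gives $E(u)+c\Vi(u)\le cV_n(P)$. Shrinking $P$ yields $E(u)=0$, that is, $\oY(u)=\Omega(u)$.

It remains to check (A2). Let $v_k\to v$ with $v_k,v\in\CVr$, and let $P$ be a polytope with $\argmin v\subset\interior P$. For large $k$, also $\argmin v_k\subset\interior P$, and \eqref{eq:decP} becomes $\Omega(v_k,P)\le m(v_k,P)$. Hence $\limsup_k\Omega(v_k,P)\le m(v,P)$. Shrinking $P$ gives the first inequality.

For the second, let $\e>0$. Since $E(v)=0$, we can choose $\sigma$ for $v$ as in \eqref{eq:sigma} such that $\oY(v\vee\sigma)\le\e$. For each affine piece $l$ of $\sigma$, the function $v-l$ is coercive. By convexity, $v_k\ge\sigma+1$ outside a fixed ball for all large $k$. The functions
$$v_k'=v_k\vee_{1/k}(\sigma\oplus\tfrac1kB^{n+1})\in\CVr$$
agree with $v_k$ outside this ball and converge to $v\vee\sigma$. Therefore the left side of the second inequality is at most
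$$\limsup_{k\to\infty}(\oY+c\Vi)(v_k')\le(\oY+c\Vi)(v\vee\sigma)\le\e+c\Vi(v).$$
As $\e$ was arbitrary, (A2) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:av} and Corollary~\ref{cor}}

By Lemmas~\ref{le:growth}, \ref{le:reg} and~\ref{le:Y}, the valuation $\oZ^\rho$ satisfies \eqref{eq:main} and \eqref{eq:lim} with the continuous integrand $F^\rho$. The definition of $g$ gives $F^{\rho+\rho'}\le F^\rho+F^{\rho'}$. Since $\oY^\rho$ is additive in $\rho$, both sides have the same integral along $q_j$, for each jet $j$ with $S>0$. By continuity they are equal. So $\rho\mapsto F^\rho(0,a,b)$ is additive and non-negative, and it is given by a Radon measure $\mu_{a,b}$. As $F^\rho(t,a,b)=F^{\rho(\cdot-t)}(0,a,b)$, Theorem~\ref{thm:av} follows.

Suppose now that $\oZ$ is invariant under the addition of constants, and take $\int\rho=1$. Then $\oZ^\rho=\oZ$ and the growth functions are constant. Thus $\zeta_1=\zeta_2=0$, and $\zeta_0$, $\zeta_3$ and $F$ do not depend on $t$. For $u=|x|^2/2$ we have $a=|x|^2$ and $b=|x|^{-2}$. By \eqref{eq:F}, $\Omega(u)\ge F(1,1)\int_{|x|>1}|x|^{-2}\d x$. The integral diverges, so $F(1,1)=0$, and $F=0$ by \eqref{eq:F}. Also $\zeta_0=\oZ(u)\ge0$. Conversely, $(0,c_1,c_2)$ is admissible by Lemma~\ref{le:vi}, and $\argmin(u\oplus\eta B^{n+1})=\argmin u$ for all $u\in\CVf$. So Lemma~\ref{le:suff} shows that the maps in Corollary~\ref{cor} have the stated properties.
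\hfill\qedsymbol

\subsection{Proof of the Theorem}\label{se:proof}

Fix a weight $\rho$ with integral $1$, and set $\rho_k(s)=k\rho(ks)$. Every vertically equicontinuous map $\oZ$ has the following property.
\begin{itemize}
\item[$(*)$] For $u\in\CVf$ and $\e>0$, there are an open neighborhood $\mathcal U$ of $u$ and an index $k_0$ such that $|\oZ^{\rho_k}-\oZ|\le\e$ on $\mathcal U$ for all $k\ge k_0$.
\end{itemize}

Suppose first that such a map satisfies \eqref{eq:main} and \eqref{eq:lim}. By Fubini's theorem, $\oZ^{\rho_k}$ satisfies \eqref{eq:main} with the averaged triples. By equicontinuity, \eqref{eq:lim} holds uniformly for bounded vertical shifts of $u$, so it holds for $\oZ^{\rho_k}$. Theorem~\ref{thm:m} and Lemma~\ref{le:suff} show that $\oZ^{\rho_k}$ is an upper semicontinuous, invariant valuation. By $(*)$, so is $\oZ$.

Conversely, let $\oZ\ge0$ be a vertically equicontinuous, upper semicontinuous, invariant valuation. Equation \eqref{eq:lim} follows from Theorem~\ref{thm:av} and $(*)$. To obtain \eqref{eq:main}, we pass to the limit in the data of $\oZ^{\rho_k}$, which we label by the index $k$.

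The growth functions $\psi_0,\psi_1,\psi_2$ of $\oZ$ are continuous, and those of $\oZ^{\rho_k}$ are their averages. The valuation $\oW_k$ from the proof of Lemma~\ref{le:growth} is the limit of $\oZ^{\rho_k}$ along generic approximations. Hence $|\oW_k-\oW_l|\le2\e$ on the polyhedral functions in $\mathcal U$, for $k,l\ge k_0$. By compactness, the left side of \eqref{eq:test} converges locally uniformly in $t$, for each $\lambda$. Thus $\psi_1$ is of class $C^n$, and $\zeta_1=(-1)^n\psi_1^{(n)}/n!\ge0$. Since $\zeta_1$ and $\psi_2$ are non-negative, they inherit the moment and support conditions from their averages. So $\zeta=(\psi_0,\zeta_1,\psi_2)$ is a standard triple. The averages of $\psi_1-n\int_0^\infty r^{n-1}\zeta_1(\cdot+r)\d r$ are non-negative constants by \eqref{eq:psi}, so this function is a constant $c\ge0$. Put $\oY=\oZ-\oZ_\zeta-c\Vi$. This map is vertically equicontinuous, and its averages are the valuations $\oY_k=\oY^{\rho_k}$.

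Now take $\mathcal U$ and $k_0$ from $(*)$ for $\oY$. Let $k,l\ge k_0$, $v\in\mathcal U\cap\CVr$, and let $X\subset\{\nabla v\ne0\}$ be a finite union of closed cubes. Choose bumps $w_i\to v$ that realize $m(v,X)$ for the weight $\rho_k+\rho_l$. By Lemma~\ref{le:dens} and the additivity of $F^\rho$,
$$(\oY_k+\oY_l)(w_i)\to\Omega_k(v,X)+\Omega_l(v,X).$$
By the same lemma, the upper limit of each summand on the left is at most the corresponding summand on the right. So both summands converge, and $|\Omega_k(v,X)-\Omega_l(v,X)|\le2\e$. By approximation this holds for all Borel sets $X\subset\{\nabla v\ne0\}$, and by Lemma~\ref{le:Y} it holds for $X=\Rn$. Consequently,
\begin{equation}\label{eq:cauchy}
\int_{\Rn}|f_k-f_l|(v,\nabla v,\D^2v)\d x\le8\e\qquad\text{for }v\in\mathcal U\cap\CVr,\ k,l\ge k_0.
\end{equation}

Taking $v=t+\dist(\cdot,B^n)^2$ shows that $\zeta_{3,k}$ converges locally uniformly to a continuous function $\zeta_3\ge0$. Taking $v=t+|x|^2$ and using \eqref{eq:F} on annuli shows that the functions $F_k(\cdot,1,1)$ are locally uniformly integrable. So $\mu_{1,1}$ is absolutely continuous, and so is $\mu_{a,b}\le(1+a)(1+b)\mu_{1,1}$. By Lebesgue's differentiation theorem, for all $t$ outside a Borel null set and all rational $a,b\ge0$, the sequence $F_k(t,a,b)$ converges to the density $F(t,a,b)$ of $\mu_{a,b}$. The continuity of each $F^\rho$ implies that $\mu_{a+1/i,b+1/i}$ decreases to $\mu_{a,b}$. After enlarging the null set, we therefore also have $F(t,a+1/i,b+1/i)\to F(t,a,b)$ for rational $a,b\ge0$.

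For these $t$, inequality \eqref{eq:F} shows that $F_k(t,\cdot,\cdot)$ converges on all of $[0,\infty)^2$ to a continuous function $F(t,\cdot,\cdot)$. By monotonicity, the convergence is locally uniform. Set $F(t,\cdot,\cdot)=0$ for the remaining $t$. Then $F$ satisfies (A1).

For $v\in\CVr$, the preimage of a null set under $v$ has measure zero in $\{\nabla v\ne0\}$. Hence we may let $l\to\infty$ in \eqref{eq:cauchy}, which then holds with $f$ in place of $f_l$. It follows that $\oY(u)=\lim_k\Omega_k(u)=\Omega(u)$ for $u\in\CVr$, which is \eqref{eq:main}. Since the estimate is uniform on $\mathcal U$, condition (A2) passes from $(F_k,\zeta_{3,k},c)$ to $(F,\zeta_3,c)$.
\hfill\qedsymbol

\begin{remark}\label{re:cont}
In the last proof, $\oZ-\oZ_\zeta$ equals $c\Vi$ on generic functions. Every $u\in\CVf$ is a limit of generic functions $\pi_k$ with $\Vi(\pi_k)\to0$, as one sees by adding steep pieces far from the origin. So if $\oZ$ is continuous, then $\oZ=\oZ_\zeta$, which is the classification in Theorem~\ref{thm:m}.
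\end{remark}

\end{document}
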